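\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{copy}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\act}{\triangleright}

\title{Weakly affine monads beyond cartesian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A gs-monoidal category is weakly Markov if its morphisms into the monoidal unit are invertible under the product given by copying. Fritz, Gadducci, Perrone and Trotta proved that the Kleisli category of a commutative monad on a \emph{cartesian} category is weakly Markov if and only if the associativity squares of the monad are pullbacks. They asked whether this extends to monads on weakly Markov categories, where the tensor product has no universal property.

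We answer this question. Over every weakly Markov category, the pullback condition implies that the Kleisli category is weakly Markov. The converse holds whenever the base satisfies the positivity axiom up to normalisation, as do all cartesian categories and the usual categories of Markov kernels. Without positivity it fails, even for affine monads. We also characterise the commutative monoids in an arbitrary weakly Markov category whose associativity square is a pullback, and we extend the theorem to gs-monoidal bases with non-invertible effects.
\end{abstract}

\section{Introduction}

Symmetric monoidal categories in which every object can be copied and discarded are known as \emph{gs-monoidal categories} in term graph rewriting~\cite{CG}, and as \emph{copy-discard categories} in probability theory~\cite{CJ}. If each object has just one \emph{effect}, i.e.~one morphism to the monoidal unit, one speaks of a \emph{Markov category}~\cite{Fritz}. The \emph{weakly Markov categories} of Fritz, Gadducci, Perrone and Trotta~\cite{FGPT} only require the effects of each object to form a group. This is enough to normalise every morphism.

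The main theorem of~\cite{FGPT} concerns a commutative monad $T$ on a cartesian category, with monoidal structure $c$. It states that three conditions are equivalent: $T1$ is an internal group, the Kleisli category $\Kl_T$ is weakly Markov, and the squares expressing the associativity of $c$ are pullbacks. Section~5 of that paper asks for a version in which the base is itself weakly Markov, so that the Kleisli construction can be iterated. Its authors expect the theorem to fail there, because their proof splits a morphism into $TX\times TY$ into two components. A morphism into $TX\otimes TY$ may instead have correlated outputs.

In this work we show that one half of the theorem survives unconditionally, and that the other half survives under a standard axiom of categorical probability. We call a commutative monoid a \emph{deterministic group} if it has an antipode and all morphisms into it are deterministic up to normalisation. For a commutative monad $T$ on any weakly Markov category we prove (Theorem~\ref{main})
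\[
 \text{the squares are pullbacks}
 \;\Longrightarrow\; TI\text{ is a deterministic group}
 \;\Longrightarrow\; \Kl_T\text{ is weakly Markov},
\]
and we prove that the three conditions are \emph{equivalent} when the base is positive. Cartesian categories are positive, and their deterministic groups are the internal abelian groups, so the theorem of~\cite{FGPT} is a special case. We do not assume that $T$ preserves deterministic morphisms, or that $c$ is copyable or discardable.

Over signed kernels, neither implication can be reversed (Examples~\ref{dual} and~\ref{complex}). For kernels with values in a semifield, the equivalence holds for all monads exactly when the base is positive (Corollary~\ref{semifield}). Along the way we characterise, without positivity, the commutative monoids whose associativity square is a pullback (Theorem~\ref{monoid}). Finally, Theorem~\ref{general} removes the assumption that the base is weakly Markov.

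\paragraph*{Related work}
Kleisli categories over non-cartesian gs-monoidal bases are studied in~\cite{Fritz,FGTC,taxonomy}. Cioffo, Gadducci and Trotta remark in~\cite{taxonomy} that they know of no diagrammatic characterisation of weak affinity applicable to such bases. In~\cite{between} they characterise the monads on cartesian restriction categories whose Kleisli categories are mass or domain categories, and they relate these notions to weak affinity. To our knowledge, the pullback condition has so far been treated only in the cartesian case.

Positivity is due to Fritz~\cite{Fritz}. We use its reformulation as \emph{deterministic marginal independence}~\cite{dilations}, adapted to unnormalised morphisms along the lines of the positive monads proposed in~\cite[Section~5]{FGPT}. Two further ideas are borrowed. For affine monads on cartesian categories, taking marginals is a retraction of $c$ (see e.g.~\cite{FP}), and Lemma~\ref{recover} is a weighted version of this fact. The isomorphism in Lemma~\ref{action} is modelled on the Galois map of a Hopf algebra.

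\paragraph*{Outline}
Section~\ref{secbackground} fixes notation. Section~\ref{secpositive} introduces deterministic groups and positivity, with examples. Section~\ref{secsquare} treats monoids first, and then proves the main result, its extension to gs-monoidal bases, and the counterexamples. Section~\ref{secfuture} states what remains open.

\section{Background}\label{secbackground}

We suppress associators and unitors, and write $\tau$ for the symmetry. Composition is denoted by juxtaposition, and it binds more tightly than the operations $\cdot$ and $*$ below.

\subsection{GS-monoidal and weakly Markov categories}

A \textbf{gs-monoidal category} is a symmetric monoidal category $(\mC,\otimes,I)$ with commutative comonoids $(X,\cop_X,\del_X)$ on all objects, compatible with the monoidal structure. For $f:A\to X$ and $g:A\to Y$ we put
\[
 f\cdot g=(f\otimes g)\cop_A .
\]
This operation is associative, and commutative up to $\tau$. It makes the effects $\mC(A,I)$ a commutative monoid acting on each $\mC(A,X)$. In a product $f_1\cdot\ldots\cdot f_n$, an effect can be moved from any factor to any other.

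The \textbf{mass} of $f$ is $m_f=\del_Xf$. A morphism $f$ is \textbf{discardable} if $m_f=\del_A$, \textbf{copyable} if $\cop_Xf=f\cdot f$, and \textbf{deterministic} if it is both. We write $\pi_X$ for the morphism which discards all tensor factors except $X$. The \textbf{marginals} of $h:A\to X\otimes Y$ are $h_X=\pi_Xh$ and $h_Y=\pi_Yh$, also written $h_1$ and $h_2$. For an effect $a$ and a copyable $d$, we have
\[
 (k\otimes l)(f\cdot g)=kf\cdot lg,\qquad
 (f\cdot g)_1=m_g\cdot f,\qquad
 a\cdot f=f(a\cdot\id),\qquad
 (f\cdot g)d=fd\cdot gd .
\]

\begin{definition}[\cite{FGPT}]
A gs-monoidal category is \textbf{weakly Markov} if each monoid $\mC(A,I)$ is a group. In that case parallel morphisms are \textbf{equivalent}, written $f\sim g$, if $g=a\cdot f$ for some effect $a$.
\end{definition}

The \textbf{normalisation} $\bar f=m_f^{-1}\cdot f$ is the unique discardable morphism equivalent to $f$. Taking marginals shows that $f\cdot g=f'\cdot g'$ implies $f\sim f'$ and $g\sim g'$. A copyable morphism in a weakly Markov category is deterministic, since its mass is idempotent. Note that equivalence is stable under post-composition, but in general not under pre-composition.

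A morphism $A\to X_1\otimes\dots\otimes X_n$ exhibits conditional independence in the sense of~\cite{FGPT} if it has the form $f_1\cdot\ldots\cdot f_n$. For brevity we then call it \textbf{independent}.

\subsection{Commutative monads}

Let $G$ be a commutative monoid in $\mC$, with multiplication $\gamma$ and unit $e$. Each $\mC(A,G)$ is a commutative monoid under the \textbf{convolution} $f*g=\gamma(f\cdot g)$, with unit $1_A=e\,\del_A$. An \textbf{antipode} is a morphism $\iota:G\to G$ with $\id*\iota=1_G$. No compatibility of $\gamma$ or $e$ with the comonoid structure is assumed.

By a \textbf{commutative monad} we mean a symmetric monoidal monad $T$, with unit $\eta$ and structure maps $c_{X,Y}:TX\otimes TY\to T(X\otimes Y)$. Its Kleisli category inherits a gs-monoidal structure from $\mC$~\cite{FGTC}. The object $G=TI$ is a commutative monoid with $\gamma=c_{I,I}$ and $e=\eta_I$, and the monoid of effects of $A$ in $\Kl_T$ is $(\mC(A,G),*)$. As suggested in~\cite[Section~5]{FGPT}, we call $T$ \textbf{weakly affine} if all these monoids are groups, that is, if $\Kl_T$ is weakly Markov.

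The monoid $G$ acts on $TX$ through $\alpha_X=c_{X,I}$. With $t_X=T(\del_X):TX\to G$, naturality of $c$ gives
\begin{equation}\label{nat}
 (T\pi_X)c_{X,Y}=\alpha_X(\id\otimes t_Y),\quad
 (T\pi_Y)c_{X,Y}=c_{I,Y}(t_X\otimes\id),\quad
 t_{X\otimes Y}c_{X,Y}=\gamma(t_X\otimes t_Y).
\end{equation}
The \textbf{associativity squares} of $T$ are the diagrams
\begin{equation}\label{square}
\begin{tikzcd}[column sep=4pc]
 TX\otimes TY\otimes TZ \ar{r}{\id\otimes c_{Y,Z}} \ar{d}[swap]{c_{X,Y}\otimes\id}
 & TX\otimes T(Y\otimes Z) \ar{d}{c_{X,Y\otimes Z}}\\
 T(X\otimes Y)\otimes TZ \ar{r}[swap]{c_{X\otimes Y,Z}} & T(X\otimes Y\otimes Z).
\end{tikzcd}
\end{equation}
For $X=Y=Z=I$ this is the associativity square of the monoid $G$.

\section{Deterministic groups and positivity}\label{secpositive}

\subsection{Weakly deterministic morphisms}

\begin{definition}
A morphism in a weakly Markov category is \textbf{weakly deterministic} if it is equivalent to a deterministic one, i.e.~if its normalisation is deterministic.
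\end{definition}

\begin{lemma}\label{wd}
In a weakly Markov category, the following hold.
\begin{enumerate}
\item Weakly deterministic morphisms are closed under composition, $\otimes$ and $\cdot$, and on them normalisation preserves these operations.
\item If $\cop_Xf$ is independent, then $f:A\to X$ is weakly deterministic.
\end{enumerate}
\end{lemma}

\begin{proof}
For deterministic $d,d'$ and effects $a,b$, we have
\[
 (b\cdot d')(a\cdot d)=(a\cdot bd)\cdot d'd,\qquad
 (a\cdot d)\otimes(b\cdot d')=(a\otimes b)\cdot(d\otimes d').
\]
Since the copy maps are deterministic, the first claim follows.

If $\cop_Xf=p\cdot q$, then $f=m_q\cdot p=m_p\cdot q$ and $m_f=m_p\cdot m_q$. Hence $f\cdot f=m_f\cdot\cop_Xf$. Multiplying by $m_f^{-2}$ gives $\bar f\cdot\bar f=\cop_X\bar f$.
\end{proof}

\subsection{Main definitions}

\begin{definition}
A commutative monoid $G$ in a weakly Markov category is a \textbf{deterministic group} if it has an antipode and every morphism with codomain $G$ is weakly deterministic.
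\end{definition}

\begin{lemma}\label{groups}
If $G$ is a deterministic group, then every $\mC(A,G)$ is a group.
\end{lemma}

\begin{proof}
Write $f:A\to G$ as $a\cdot d$ with $d$ deterministic. Then $d*\iota d=(\id*\iota)d=1_A$, so $a^{-1}\cdot\iota d$ is inverse to $f$.
\end{proof}

\begin{definition}\label{defpositive}
A gs-monoidal category is \textbf{positive} if, for every $h:A\to X\otimes Y$, every effect $a$ and every copyable $d:A\to X$,
\[
 h_X=a\cdot d\quad\Longrightarrow\quad h=d\cdot h_Y .
\]
\end{definition}

For Markov categories this is deterministic marginal independence, which is equivalent to the usual positivity axiom~\cite[Theorem~2.8]{dilations}. Replacing $h$ by $\bar h$ shows that a weakly Markov category is positive if and only if its Markov subcategory of discardable morphisms is positive.

\begin{remark}
One can also impose the usual positivity equation $(g\cdot\id)f=gf\cdot f$ whenever $gf$ is copyable, as in~\cite{between}. This is a different condition, and it forces a weakly Markov category to be Markov: take $f=a\cdot\id$ and $g=a^{-1}\cdot\id$. We only use Definition~\ref{defpositive}.
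\end{remark}

The first part of the next lemma will let us ignore weights inside a composite. The second is well known for positive Markov categories~\cite{dilations}.

\begin{lemma}\label{pos}
In a positive weakly Markov category, the following hold.
\begin{enumerate}
\item \textup{(Reweighting)} If $k_n\cdots k_1\sim d$ with $d$ deterministic, and $k_i'\sim k_i$ for all $i$, then $k_n'\cdots k_1'\sim d$.
\item Every isomorphism is weakly deterministic.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first claim, we change one factor at a time. It is then enough to show that $gf\sim d$ implies $g(b\cdot\id)f\sim d$ for every effect $b$. The morphism $h=(g\cdot\id)f$ has first marginal $gf$, so $h=d\cdot h_2$. Applying $\id\otimes b$ gives $g(b\cdot\id)f=d\cdot bh_2\sim d$.

If $\varphi$ is invertible, then $h=(\varphi^{-1}\cdot\id)\varphi$ has first marginal $\id$, so $h=\id\cdot h_2$. Applying $\varphi\otimes\id$ gives $\cop\,\varphi=\varphi\cdot h_2$, and Lemma~\ref{wd} applies.
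\end{proof}

\subsection{Examples}

\begin{example}
Cartesian categories are positive. So are all Markov categories with conditionals, and the category $\mathbf{Stoch}$ of Markov kernels between measurable spaces~\cite{Fritz}.

Let $M$, $M^*$ and $D$ be the monads on $\Set$ of finitely supported measures, non-zero such measures, and probability measures. Their Kleisli categories are positive. Indeed, each value of a copyable kernel is zero or a Dirac measure, and a measure on $X\times Y$ whose first marginal is concentrated at $x$ is concentrated on $\{x\}\times Y$. The same argument applies to the category of relations.
\end{example}

\begin{example}\label{weights}
Let $H$ be a subgroup of $(0,\infty)$, and let $\mC$ be the Kleisli category of $H\times-$ on $\Set$, whose morphisms are weighted functions. It is weakly Markov, and it is positive because its discardable morphisms form $\Set$.

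Choose coset representatives for $H$ in $(0,\infty)$, and let $TX\subseteq M^*X$ consist of the measures whose total mass is one of them. The bijections $H\times TX\cong M^*X$ provide a right adjoint to the inclusion $\mC\to\Kl_{M^*}$. This inclusion is strict symmetric monoidal and the identity on objects. By doctrinal adjunction~\cite{Kelly}, the induced monad $T$ is commutative, and $\Kl_T\cong\Kl_{M^*}$. So $T$ is weakly affine.

For $H=(0,\infty)$ we may take $TX=DX$, and $T$ acts on a weighted function by Bayesian updating followed by pushforward. For $H=2^{\mathbb Z}$ we may take $TI=[1,2)$. Then $\gamma$ is not discardable, since it has weight $2$ at the pairs with $xy\ge2$.
\end{example}

\section{The associativity square in weakly Markov categories}\label{secsquare}

A monoid in $\Set$ is a group exactly when its associativity square is a pullback~\cite[Proposition~2.1]{FGPT}. We begin by finding the analogue of this fact in weakly Markov categories. The first step needs no assumption on the base.

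\begin{proposition}\label{inverse}
Let $G$ be a commutative monoid in a gs-monoidal category, and suppose that its associativity square is a pullback. Then there is $\iota:G\to G$ such that
\[
 f*\iota f=m_f\cdot m_f\cdot 1_A\qquad\text{for all }f:A\to G .
\]
In particular $\iota$ is an antipode, and $f$ has a convolution inverse whenever $m_f$ is invertible.
\end{proposition}

\begin{proof}
The pullback property gives $\sigma:G\to G\otimes G\otimes G$ with
\[
 (\id\otimes\gamma)\sigma=\id\otimes e,\qquad(\gamma\otimes\id)\sigma=e\otimes\id .
\]
Put $\iota=(\del\otimes\id\otimes\del)\sigma$, and define $p,q:G\otimes G\to G\otimes G\otimes G$ by
\[
 p=\id\otimes e\otimes\id,\qquad
 q=(\id\otimes\gamma\otimes\id)(\id\otimes\id\otimes\tau)(\sigma\otimes\id).
\]
Thus $q$ applies $\sigma$ to its first input and multiplies its second input into the middle output. Clearly $(\id\otimes\gamma)p=(\gamma\otimes\id)p=\id$. Since $\gamma$ is associative and commutative,
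\begin{align*}
 (\id\otimes\gamma)q&=(\id\otimes\gamma)\big((\id\otimes\gamma)\sigma\otimes\id\big)=\id,\\
 (\gamma\otimes\id)q&=(\gamma\otimes\id)(\id\otimes\tau)\big((\gamma\otimes\id)\sigma\otimes\id\big)=\tau .
\end{align*}
Now $\tau(f\cdot f)=f\cdot f$. Hence $p(f\cdot f)$ and $q(f\cdot f)$ induce the same cone, and so they are equal. Discarding the first and third outputs gives $m_f\cdot1_A\cdot m_f=\iota f*f$.
\end{proof}

\begin{theorem}\label{monoid}
For a commutative monoid $G$ in a weakly Markov category, the following are equivalent.
\begin{enumerate}
\item The associativity square of $G$ is a pullback.
\item $G$ has an antipode, and every morphism $A\to G\otimes G\otimes G$ is independent.
\end{enumerate}
If they hold, then $G$ is a deterministic group.
\end{theorem}

\begin{proof}
We use the following observation twice. Suppose that $\mC(A,G)$ is a group, and consider a cone of the form $(x\cdot s,\ s'\cdot z)$, so that $x*s=s'*z$. Then
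\begin{equation}\label{mediate}
 x\cdot(x^{-1}*s')\cdot z
\end{equation}
is a mediating morphism for it.

$1\Rightarrow2$: By Proposition~\ref{inverse}, there is an antipode $\iota$ and every $\mC(A,G)$ is a group. Let
\[
 \Phi=(\id\otimes\gamma\otimes\id)\big((\id\cdot\iota)\otimes(\iota\cdot\id)\big):G\otimes G\to G\otimes G\otimes G .
\]
Discarding its middle output gives $b\cdot\id$, where $b$ is the mass of $\gamma(\iota\otimes\iota)$. Since $b$ is invertible, $\Phi$ is monic. For $h:A\to G\otimes G$, the antipode equation gives
\[
 (\id\otimes\gamma)\Phi h=(\id\cdot\iota)h_1,\qquad
 (\gamma\otimes\id)\Phi h=(\iota\cdot\id)h_2 .
\]
So $\Phi h$, and therefore $h$, is determined by the marginals of $h$. As $m_h^{-1}\cdot h_1\cdot h_2$ has the same marginals, every such $h$ is independent. Consequently the cone induced by any $w:A\to G\otimes G\otimes G$ has the form considered above. By uniqueness, $w$ equals \eqref{mediate}, which is independent.

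$2\Rightarrow1$: Given $h:A\to G\otimes G$, the morphism $h\otimes\bar e$ is independent, and discarding its last output shows that $h$ is independent. Taking $h=\cop_Gf$ in Lemma~\ref{wd}, we see that $G$ is a deterministic group. By Lemma~\ref{groups} and \eqref{mediate}, every cone has a mediating morphism.

Suppose that $x\cdot y\cdot z$ and $x'\cdot y'\cdot z'$ mediate the same cone. Then $x\cdot(y*z)=x'\cdot(y'*z')$, so $x\sim x'$, and likewise $z\sim z'$. After moving effects into $y'$, we may assume $x=x'$ and $z=z'$. Now $x*y*z=x*y'*z$, and thus $y=y'$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{main}
Let $T$ be a commutative monad on a weakly Markov category $\mC$, and consider the following conditions.
\begin{enumerate}
\item $TI$ is a deterministic group.
\item $T$ is weakly affine, i.e.~$\Kl_T$ is weakly Markov.
\item For all objects $X,Y,Z$, the square \eqref{square} is a pullback in $\mC$.
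\end{enumerate}
Then $3\Rightarrow1\Rightarrow2$. If $\mC$ is positive, the three conditions are equivalent.
\end{theorem}

The proof rests on two lemmas. In both, $\mC$ is positive and weakly Markov, $T$ is weakly affine, and $G=TI$.

\begin{lemma}\label{action}
The monoid $G$ is a deterministic group, and each action $\alpha_X$ is weakly deterministic.
\end{lemma}

\begin{proof}
The convolution inverse $\iota$ of $\id_G$ is an antipode. For $f:A\to G$, let
\[
 \varphi_f=(\alpha_X\otimes\id_A)\big(\id_{TX}\otimes(f\cdot\id_A)\big):TX\otimes A\to TX\otimes A .
\]
The action laws give $\varphi_g\varphi_f=\varphi_{f*g}$ and $\varphi_{1_A}=\id$. So $\varphi_f$ is invertible, and hence weakly deterministic by Lemma~\ref{pos}. Its first marginal $\alpha_X(\id\otimes f)$ is then weakly deterministic too. The case $f=\id_G$ is the claim about $\alpha_X$.

Taking $X=I$, we find that $\gamma(\id\otimes f)$ is weakly deterministic for every $f$. In particular, so is $\gamma(\id\otimes\iota)\cop_G=e\,\del_G$. This means that $\cop_G\,\bar e\,\del_G=(\bar e\otimes\bar e)\del_G$. Pre-composing with $\bar e$ shows that $\bar e$ is deterministic. Therefore every $f=\gamma(\id\otimes f)(e\otimes\id_A)$ is weakly deterministic.
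\end{proof}

For $u:A\to TX_1\otimes\dots\otimes TX_n$, put
\[
 \|u\|=(t_{X_1}\otimes\dots\otimes t_{X_n})u:A\to G^{\otimes n},
\]
and call $u$ \textbf{normal} if $\|u\|=1_A\cdot\ldots\cdot1_A$. We also define
\[
 r_{X,Y}=\overline{T\pi_X}\cdot T\pi_Y:T(X\otimes Y)\to TX\otimes TY,
 \qquad
 \beta_X=m_e^{-1}\,(m_{t_X}\cdot\id_{TX}).
\]
Here $m_e^{-1}$ is a scalar, so $\beta_X$ is an automorphism equivalent to the identity. The second marginal of $r_{X,Y}$ is \emph{equal} to $T\pi_Y$, and its first marginal is equivalent to $T\pi_X$.

\begin{lemma}[recovery of the factors]\label{recover}
Let $u$ be normal, and let $TX,TY$ be two adjacent outputs of $u$. Applying $r_{X,Y}c_{X,Y}$ to these outputs has the same result as applying $\beta_X\otimes\id$.
\end{lemma}

\begin{proof}
By Lemma~\ref{action}, the morphisms $e$, $t_X$, $t_Y$ and $\alpha_X$ are weakly deterministic. By \eqref{nat} and reweighting, the first marginal of $r_{X,Y}c_{X,Y}$ is equivalent to the deterministic morphism $\bar\alpha_X(\id\otimes\bar t_Y)$. Its second marginal is $c_{I,Y}(t_X\otimes\id)$. Positivity therefore gives
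\[
 r_{X,Y}c_{X,Y}=\bar\alpha_X(\id\otimes\bar t_Y)\cdot c_{I,Y}(t_X\otimes\id).
\]
Substituting $t_X=m_{t_X}\cdot\bar t_X$, we can write this as
\begin{equation}\label{psi}
 r_{X,Y}c_{X,Y}=\Psi\big((\bar t_X\otimes\bar t_Y)\cdot\id\big).
\end{equation}
Here $\Psi:G\otimes G\otimes TX\otimes TY\to TX\otimes TY$ is the morphism which, on input wires $(g,g',x,y)$, copies $x$ once and returns
\[
 \big(\bar\alpha_X(x,g'),\ c_{I,Y}(g,y)\big)\quad\text{weighted by the effect } m_{t_X}(x).
\]
The unit laws give $\bar\alpha_X(\id\otimes\bar e)=\id$, by Lemma~\ref{wd}, and $c_{I,Y}(\bar e\otimes\id)=m_e^{-1}\id$. Hence
\begin{equation}\label{psiunit}
 \Psi(\bar e\otimes\bar e\otimes\id)=\beta_X\otimes\id .
\end{equation}

Now let $\bar t=\bar t_{X_1}\otimes\dots\otimes\bar t_{X_n}$. Normality and reweighting give $\bar tu\sim\bar e^{\otimes n}\del_A$. The morphism $(\bar t\cdot\id)u$ has marginals $\bar tu$ and $u$, so by positivity
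\[
 (\bar t\cdot\id)u=\bar e^{\otimes n}\otimes u .
\]
On both sides, discard the copies of $G$ which do not belong to the two chosen outputs, and apply $\Psi$. The claim follows from \eqref{psi} and \eqref{psiunit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication $3\Rightarrow1$ is Theorem~\ref{monoid} applied to $G=TI$, and $1\Rightarrow2$ is Lemma~\ref{groups}. It remains to prove $2\Rightarrow3$ for positive $\mC$.

By Lemma~\ref{action}, $G$ is a deterministic group. Positivity and induction on $n$ then show that every morphism $A\to G^{\otimes n}$ is independent. By Theorem~\ref{monoid}, the associativity square of $G$ is a pullback. Fix a cone over \eqref{square}, that is, morphisms
\[
 u:A\to TX\otimes T(Y\otimes Z),\qquad v:A\to T(X\otimes Y)\otimes TZ
\]
with $c_{X,Y\otimes Z}u=c_{X\otimes Y,Z}v$.

\emph{Step 1: reduction to normal cones.}
The group $\mC(A,G)^n$ acts on the morphisms $w:A\to TX_1\otimes\dots\otimes TX_n$. Namely, $(g_1,\dots,g_n)\act w$ is obtained from $w\cdot g_1\cdot\ldots\cdot g_n$ by letting the output of $g_i$ act on $TX_i$ through $\alpha_{X_i}$. By associativity and symmetry of $c$, applying $c$ to the outputs $i$ and $i+1$ turns the action of $(\dots,g_i,g_{i+1},\dots)$ into that of $(\dots,g_i*g_{i+1},\dots)$. By \eqref{nat}, the operation $\|-\|$ commutes with the action and turns $c$ into $\gamma$.

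In particular, $(\|u\|,\|v\|)$ is a cone over the square of $G$. Let $g_1\cdot g_2\cdot g_3$ be its mediating morphism. Acting by the inverses of
\[
 (g_1,g_2,g_3),\qquad(g_1,\,g_2*g_3),\qquad(g_1*g_2,\,g_3),\qquad g_1*g_2*g_3
\]
defines an automorphism of the square of sets obtained by applying $\mC(A,-)$ to \eqref{square}. This automorphism sends $u$ and $v$ to normal morphisms. So we may assume that $u$ and $v$ are normal.

\emph{Step 2: uniqueness.}
If $w$ mediates $(u,v)$, then $\|w\|$ mediates $(\|u\|,\|v\|)$. So does $1_A\cdot1_A\cdot1_A$, and hence $w$ is normal. By Lemma~\ref{recover},
\[
 (\id\otimes r_{Y,Z})u=(\id\otimes r_{Y,Z}c_{Y,Z})w=(\id\otimes\beta_Y\otimes\id)w .
\]
Since $\beta_Y$ is invertible, this determines $w$.

\emph{Step 3: $u$ factors through $\id\otimes c_{Y,Z}$.}
We pass from one corner of the square to the other and back. Put
\[
 k=(\beta_{X\otimes Y}^{-1}\otimes\id)\,r_{X\otimes Y,Z}\,c_{X,Y\otimes Z},
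 \qquad
 F=r_{X,Y\otimes Z}\,c_{X\otimes Y,Z}\,k ,
\]
so that $F$ is an endomorphism of $TX\otimes T(Y\otimes Z)$. The cone equation and Lemma~\ref{recover} give $ku=v$, and then
\begin{equation}\label{fixed}
 Fu=r_{X,Y\otimes Z}\,c_{X,Y\otimes Z}\,u=(\beta_X\otimes\id)u .
\end{equation}
We now compute the marginals of $F$ itself. By naturality of $c$, the second one is
\[
 F_2=(T\pi_{Y\otimes Z})\,c_{X\otimes Y,Z}\,k=c_{Y,Z}\,l,
 \qquad\text{where } l=(T\pi_Y\otimes\id)k .
\]
The first one is a composite of five factors,
\[
 F_1=(r_{X,Y\otimes Z})_1\;c_{X\otimes Y,Z}\;(\beta_{X\otimes Y}^{-1}\otimes\id)\;r_{X\otimes Y,Z}\;c_{X,Y\otimes Z}.
\]
Replacing the first, third and fourth factors by equivalent ones, we obtain
\[
 (T\pi_X)\,c_{X\otimes Y,Z}\,(T\pi_{X\otimes Y}\cdot T\pi_Z)\,c_{X,Y\otimes Z}=\alpha_Xh,
 \qquad\text{where } h=(T\pi_X\cdot t_{X\otimes Y\otimes Z})\,c_{X,Y\otimes Z}.
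\]
The marginal $h_1$ is a reweighting of $(T\pi_X)c_{X,Y\otimes Z}=\alpha_X(\id\otimes t_{Y\otimes Z})$, so it is weakly deterministic. The marginal $h_2$ is weakly deterministic because its codomain is $G$. By positivity $h=\bar h_1\cdot h_2$, and so $h$ and $\alpha_Xh$ are weakly deterministic. By reweighting, $F_1\sim d$ for a deterministic $d$. Positivity now yields
\[
 F=d\cdot F_2=(\id\otimes c_{Y,Z})(d\cdot l).
\]
Together with \eqref{fixed}, this gives $u=(\id\otimes c_{Y,Z})w_0$ for $w_0=(\beta_X^{-1}d\cdot l)u$.

\emph{Step 4: matching $v$.}
Write $\|w_0\|=j_1\cdot j_2\cdot j_3$. Then $j_1\cdot(j_2*j_3)=\|u\|=1_A\cdot1_A$, so $j_1\sim1_A$. After moving an effect into $j_2$, we may assume $j_1=1_A$. Applying $\gamma$ then gives $j_2*j_3=1_A$. Therefore
\[
 w=(1_A,j_2^{-1},j_3^{-1})\act w_0
\]
is normal and still satisfies $(\id\otimes c_{Y,Z})w=u$. The morphism $v'=(c_{X,Y}\otimes\id)w$ is normal as well, and
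\[
 c_{X\otimes Y,Z}v'=c_{X,Y\otimes Z}u=c_{X\otimes Y,Z}v .
\]
Applying $r_{X\otimes Y,Z}$ and Lemma~\ref{recover} gives $v'=v$. So $w$ mediates the cone.
\end{proof}

\begin{example}
The monads of Example~\ref{weights} satisfy all three conditions.

On $\Kl_D$, on $\Kl_{M^*}$, and on Markov kernels between standard Borel spaces, the conditions hold if and only if $e:I\to TI$ is an isomorphism. Indeed, a deterministic group in these categories is a singleton, because the uniform distribution on two distinct points is not weakly deterministic. In particular, an antipode alone is not enough. The monad $\mathbb Z/2\otimes-$ on $\Kl_D$ has one, and it satisfies none of the three conditions.
\end{example}

\subsection{Bases with non-invertible effects}

The associativity squares of the identity monad are always pullbacks. Over a base which is not weakly Markov, the pullback condition must therefore be supplemented. It suffices to add a condition on the effects which come from the base.

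\begin{theorem}\label{general}
Let $T$ be a commutative monad on any gs-monoidal category $\mC$, and consider the following conditions.
\begin{enumerate}
\item $\Kl_T$ is weakly Markov.
\item All squares \eqref{square} are pullbacks, and every effect of $\mC$ becomes invertible in $\Kl_T$.
\end{enumerate}
Then $2\Rightarrow1$. If $\mC$ is positive, the two conditions are equivalent.
\end{theorem}

\begin{proof}
The image of an effect $a$ in $\Kl_T$ is $a\cdot1_A$, so $2\Rightarrow1$ follows from Proposition~\ref{inverse}.

Assume 1, and let $\mC$ be positive. For every effect $a$ there is $g:A\to G$ with $a\cdot g=1_A$. Writing $\lambda$ for the scalar $m_e$, we get
\begin{equation}\label{divides}
 a\cdot m_g=\lambda\,\del_A .
\end{equation}
The case $A=I$, $a=\lambda^2$ gives a scalar $b$ with $\lambda^2b=\lambda$. So $\varepsilon=\lambda b$ is idempotent. Then $e\varepsilon$ is idempotent in the group $\mC(I,G)$, whence $e\varepsilon=e$. By the unit law and naturality,
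\[
 \varepsilon\,\id_{TX}=\alpha_X(\id\otimes e\varepsilon)=\id_{TX},
 \qquad
 T(\varepsilon\,\id_X)=\alpha_X\big(\id\otimes(T\varepsilon)e\big)=\alpha_X(\id\otimes e\varepsilon)=\id_{TX}.
\]

Let $\mC_\varepsilon$ have the same objects as $\mC$, and as morphisms those $f$ with $\varepsilon f=f$. Its identities and gs-monoidal structure maps are those of $\mC$ multiplied by $\varepsilon$. Products, marginals and copyability are computed as in $\mC$, so $\mC_\varepsilon$ is positive. It is weakly Markov, since by \eqref{divides} an effect $a=\varepsilon a$ has the inverse $\varepsilon b\,m_g$.

The last two displayed equations show that $T$ restricts to a commutative monad on $\mC_\varepsilon$. They also show that every morphism of $\mC$ into $G$, or into a vertex of \eqref{square}, lies in $\mC_\varepsilon$. Hence the restricted monad is weakly affine. By Theorem~\ref{main} its squares are pullbacks in $\mC_\varepsilon$, and therefore in $\mC$.
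\end{proof}

\subsection{The role of positivity}

For a commutative semiring $S$, let $D_SX$ be the set of finitely supported functions $X\to S$ with sum $1$. The Kleisli category of $D_S$ is a Markov category. Its morphisms $X\to Y$ are the $S$-linear maps between the free modules on $X$ and $Y$ which preserve the sum of the coordinates.

\begin{example}[$2\not\Rightarrow1$ and $2\not\Rightarrow3$ in Theorem~\ref{main}]\label{dual}
Let $K$ be a field, $\mC=\Kl_{D_K}$ and $G=\{0,1\}$. Identify $K^G$ with $K[x]/(x^2)$ via $\delta_0=1$ and $\delta_1=1+x$. The sum of the coordinates is evaluation at $x=0$, so the ring structure makes $G$ a commutative monoid in $\mC$. Let $T=G\otimes-$.

Morphisms $A\to G$ are functions from $A$ to the multiplicative group $1+Kx$, and convolution is the pointwise product. Hence $T$ is weakly affine. However, the distinct states
\[
 1\otimes1\otimes1\qquad\text{and}\qquad1\otimes1\otimes1+x\otimes x\otimes x
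\]
have the same images under $\id\otimes\gamma$ and under $\gamma\otimes\id$. So condition 3 fails. For $K=\mathbb R$ the state $\frac12(\delta_0+\delta_1)$ is not deterministic, so condition 1 fails too.
\end{example}

\begin{example}[$1\not\Rightarrow3$ in Theorem~\ref{main}]\label{complex}
Consider the inclusion $\Kl_{D_{\mathbb R}}\to\Kl_{D_{\mathbb C}}$. Each $D_{\mathbb C}X$ is a real affine space. Choose an affine basis $TX\subseteq D_{\mathbb C}X$, with $T\emptyset=\emptyset$. Forming real affine combinations gives bijections $D_{\mathbb R}TX\cong D_{\mathbb C}X$, and these provide a right adjoint to the inclusion. As in Example~\ref{weights}, we obtain a commutative monad $T$ on $\Kl_{D_{\mathbb R}}$. Since $D_{\mathbb C}1$ is a point, $TI\cong I$. So $T$ is affine, and condition 1 holds.

For $Y=I$, the square \eqref{square} is thus a pullback if and only if $c_{X,Z}$ is monic. Let $X$ and $Z$ have two elements each. Then $D_{\mathbb C}X$ has real dimension $2$, so $TX$ and $TZ$ have three elements each. On states, $c_{X,Z}$ induces an affine map from $D_{\mathbb R}(TX\times TZ)$, of dimension $8$, to $D_{\mathbb C}(X\times Z)$, of real dimension $6$. This map is not injective, and condition 3 fails.
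\end{example}

The identity monad on $\Kl_{D_{\mathbb R}}$ has the same monoid $TI$ as the last example, and it satisfies condition 3. So over general Markov categories, \emph{no} property of the monoid $TI$ is equivalent to the pullback condition.

\begin{corollary}\label{semifield}
Let $S$ be a commutative semifield, i.e.~a commutative semiring with $0\ne1$ whose non-zero elements are invertible. The following are equivalent.
\begin{enumerate}
\item[(a)] The three conditions of Theorem~\ref{main} are equivalent for every commutative monad on $\Kl_{D_S}$.
\item[(b)] $\Kl_{D_S}$ is positive.
\item[(c)] $S$ is not a field.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives (b)$\Rightarrow$(a), and Example~\ref{dual} gives (a)$\Rightarrow$(c). Assume (c). Then $s+s'=0$ implies $s=s'=0$, since otherwise $1$ would have an additive inverse. As $S$ has no zero divisors, the values of a copyable kernel are point masses. A distribution on $X\times Y$ with first marginal $\delta_x$ vanishes outside $\{x\}\times Y$. This proves (b).
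\end{proof}

\section{Conclusions and future work}\label{secfuture}

The characterisation of weakly affine monads in~\cite{FGPT} does not depend on the universal property of products. One direction holds over every weakly Markov category, and the other holds over every positive one. The unrestricted converse is false. Two questions remain.
\smallskip

\textbf{On the class of bases.}
Positivity is sufficient for the equivalence, and it is also necessary among the categories of Corollary~\ref{semifield}. We have not shown that it is necessary in general, and a non-positive category might have too few commutative monads to provide a counterexample. Is there an intrinsic description of the bases for which the three conditions always agree?
\smallskip

\textbf{On individual monads.}
Over a non-positive base, Theorem~\ref{monoid} decides the case $X=Y=Z=I$, and Example~\ref{complex} shows that this case does not control the others. For an affine monad, the squares with $Y=I$ are pullbacks exactly when all the maps $c_{X,Z}$ are monic. We do not know whether this forces the remaining squares to be pullbacks.

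\begin{thebibliography}{99}

\bibitem{CJ} K.~Cho and B.~Jacobs. Disintegration and Bayesian inversion via string diagrams. \emph{Math. Structures Comput. Sci.} 29 (2019), 938--971.

\bibitem{taxonomy} C.~J.~Cioffo, F.~Gadducci and D.~Trotta. A taxonomy of categories for relations. arXiv:2502.10323.

\bibitem{between} C.~J.~Cioffo, F.~Gadducci and D.~Trotta. Between Markov and restriction: two more monads on categories for relations. MFPS 2026. arXiv:2508.20054.

\bibitem{CG} A.~Corradini and F.~Gadducci. An algebraic presentation of term graphs, via gs-monoidal categories. \emph{Appl. Categ. Structures} 7 (1999), 299--331.

\bibitem{Fritz} T.~Fritz. A synthetic approach to Markov kernels, conditional independence and theorems on sufficient statistics. \emph{Adv. Math.} 370 (2020), 107239.

\bibitem{FGPT} T.~Fritz, F.~Gadducci, P.~Perrone and D.~Trotta. Weakly Markov categories and weakly affine monads. In \emph{CALCO 2023}, LIPIcs 270, 16:1--16:17. arXiv:2303.14049.

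\bibitem{FGTC} T.~Fritz, F.~Gadducci, D.~Trotta and A.~Corradini. From gs-monoidal to oplax cartesian categories: constructions and functorial completeness. arXiv:2205.06892.

\bibitem{dilations} T.~Fritz, T.~Gonda, N.~G.~Houghton-Larsen, A.~Lorenzin, P.~Perrone and D.~Stein. Dilations and information flow axioms in categorical probability. \emph{Math. Structures Comput. Sci.} 33 (2023). arXiv:2211.02507.

\bibitem{FP} T.~Fritz and P.~Perrone. Bimonoidal structure of probability monads. MFPS 2018. arXiv:1804.03527.

\bibitem{Kelly} G.~M.~Kelly. Doctrinal adjunction. In \emph{Category Seminar}, Lecture Notes in Math. 420, Springer, 1974, 257--280.

\end{thebibliography}

\end{document}
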